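# A short proof of the Jerison–Kamburov classification of planar one-phase limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jerison and Kamburov proved that every blow-up limit of classical one-phase solutions in the plane, with simply connected positive components, is a half-plane, two-plane or double hairpin solution. We give a short proof that uses only Green's formula and textbook facts about harmonic functions and conformal maps. It needs no free boundary regularity theory, no monotonicity formula and no earlier classification of entire solutions. It also applies when the free boundary condition holds only approximately.

## 1. Introduction

Write $z=x_1+ix_2$. Let $B_r(z)$ be the open disk with center $z$ and radius $r$, and put $B_r=B_r(0)$, $\mathbb D=B_1$ and $\mathbb T=\partial\mathbb D$.

The free boundary of a continuous function $u\ge0$ on a disk $B$ is $F(u)=B\cap\partial\{u>0\}$. We call $u$ a *classical solution* if $F(u)$ is a finite union of analytic curves and
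$$
\Delta u=0\ \text{ in }\{u>0\},\qquad |\nabla u|=1\ \text{ on }F(u),
$$
where $|\nabla u|$ on $F(u)$ means the limit from the positive phase.

There are three kinds of model:

- the half-plane solution $P=x_2^+$;
- the two-plane solutions $W_b=x_2^++(x_2+b)^-$, for $b\ge0$;
- the hairpin solutions $H_a$, for $a>0$, of Hauswirth, Hélein and Pacard [HHP].

To define $H_a$, let $S=\{|\operatorname{Im}s|<\pi/2\}$. The map $s\mapsto ia(s+\sinh s)$ sends $S$ conformally onto $\Omega_a=\{|x_1/a|<\pi/2+\cosh(x_2/a)\}$. Set
$$
H_a\big(ia(s+\sinh s)\big)=a\operatorname{Re}\cosh s\quad(s\in S),\qquad H_a=0\ \text{ outside }\Omega_a. \tag{1}
$$

**Theorem.** *Let $R_k\to\infty$ and $\delta_k\to0$. Let $u_k:B_{R_k}\to[0,\infty)$ be continuous and harmonic in $\{u_k>0\}$, with $0\in F(u_k)$. Assume:*

**(A)** *there is an open set $V_k\supset F(u_k)$ such that $\big||\nabla u_k|-1\big|\le\delta_k$ on $V_k\cap\{u_k>0\}$;*

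**(B)** *no connected component of $F(u_k)$ is compact.*

*Then a subsequence of $(u_k)$ converges uniformly on compact subsets of $\mathbb R^2$ to a rigid motion of $P$, of some $W_b$ with $b\ge0$, or of some $H_a$ with $a>0$.*

Classical solutions satisfy (A) with $\delta_k=1/k$, even if their free boundary curves touch. So the theorem contains the main theorem of Jerison and Kamburov [JK1, Theorem 1.1] in full.

### Previous results

Khavinson, Lundberg and Teodorescu [KLT] classified entire solutions whose positive phase is a simply connected Smirnov domain. Traizet [T] used minimal surfaces to classify smooth entire solutions with finitely many boundary components. These results do not apply directly to a limit of solutions, which is not known in advance to be Smirnov or smooth. In [JK1] this is called a central technical difficulty.

The proof in [JK1, §§3–7] uses:

- viscosity solutions and variational solutions;
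- Weiss's monotonicity formula [W];
- the Alt–Caffarelli flatness theorem [AC];
- a two-point blow-up, to reduce to one singular point;
- an analysis of spiralling convex curves, to remove that point;
- Traizet's classification.

The outline in [JK2, §3] reorganizes this argument and rests on the same theories. I know of no other proof. Later work includes a compactness theory in all dimensions [KW] and the classification of entire planar solutions of finite Morse index [BK].

### What is new

The proof below uses none of the six ingredients just listed. It passes to the limit in the Riemann maps of the positive phases.

A flux estimate bounds the number of boundary arcs that come near the origin. So, in the limit, the free boundary occupies the whole unit circle except for finitely many points. Koebe's distortion theorem shows that nothing is lost at these points. The limiting map therefore has a rational derivative, and an area count finishes the proof.

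The hypotheses are also weaker than in [JK1]: we assume no regularity of $F(u_k)$, and the boundary condition need only hold approximately. The method is strictly two-dimensional. We do not revisit the local structure theorems that [JK1] goes on to derive from the classification.

### Borrowed ideas

Flux balance, and its use to prove nondegeneracy, come from [JK1, §§3, 6]. The Harnack argument in Step 1 is standard and appears in this form in [KLT, §4]. Describing a single solution by a Herglotz integral and a Blaschke product follows [KLT, §§4–6]. Eremenko and Lundberg [EL, Lemma 3] used distortion estimates to remove a boundary singularity of a single map. The lemma in §2 plays that role for a sequence of maps.

## 2. Tools

We use two classical facts about conformal maps [P, Chapters 1–3].

**Koebe's estimates.** If $\phi$ is univalent on $\mathbb D$ and $d=\operatorname{dist}(\phi(0),\partial\phi(\mathbb D))$, then
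$$
d\le|\phi'(0)|\le4d,\qquad
\frac{1-|\zeta|}{(1+|\zeta|)^3}\le\left|\frac{\phi'(\zeta)}{\phi'(0)}\right|\le\frac{1+|\zeta|}{(1-|\zeta|)^3}. \tag{2}
$$

**Boundary extension.** A conformal map of $\mathbb D$ onto a Jordan domain extends to a homeomorphism of the closures. It extends conformally across the preimage of any open analytic boundary arc.

We need one lemma. Put
$$
\ell(\zeta)=\log\frac{2}{1-|\zeta|},
$$
which is integrable over $\mathbb D$. Constants $c$ and $C$ are positive and never depend on $k$.

**Lemma.** *Let $E\subset\mathbb T$ be finite. Let $w_k$ be real harmonic functions on $\mathbb D$ with $|w_k|\le C\ell$, converging locally uniformly to $w$. Suppose that for each compact $K\subset\mathbb T\setminus E$, the function $w_k$ extends smoothly across $K$ for large $k$, and $\sup_K|w_k|\to0$. Then $w\equiv0$.*

*Proof.* Fix an integer $m\ge0$ and let $\psi=(1-|\zeta|^2)\zeta^m$. Then $\psi=0$ on $\mathbb T$ and $\Delta\psi=-4(m+1)\zeta^m$.

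For small $t>0$, choose a smooth cutoff $0\le\chi\le1$ that equals $0$ within distance $t$ of $E$ and equals $1$ beyond distance $2t$, with $|\nabla\chi|=O(t^{-1})$ and $|\Delta\chi|=O(t^{-2})$. For large $k$, Green's formula gives
$$
\int_{\mathbb D}w_k\,\Delta(\chi\psi)=\int_{\mathbb T}w_k\,\chi\,\partial_r\psi .
$$
The right side tends to $0$ as $k\to\infty$. By dominated convergence, $\int_{\mathbb D}w\,\Delta(\chi\psi)=0$.

Let $N_t$ be the part of $\mathbb D$ within distance $2t$ of $E$. On $N_t$ we have $|\psi|\le4t$, so $\Delta((1-\chi)\psi)=O(t^{-1})$. On the rest of $\mathbb D$ this Laplacian vanishes. Hence
$$
\left|\int_{\mathbb D}w\,\Delta\psi\right|
=\left|\int_{N_t}w\,\Delta\big((1-\chi)\psi\big)\right|
\le\frac Ct\int_{N_t}\ell
=O\!\left(t\log\frac1t\right).
$$
Letting $t\to0$ gives $\int_{\mathbb D}w\,\zeta^m=0$.

Write $w=\operatorname{Re}\sum_{j\ge0}b_j\zeta^j$ with $b_0$ real. In polar coordinates, $\int_{\mathbb D}w\,\zeta^m$ is a positive multiple of $\overline{b_m}$. So every $b_m$ vanishes. ∎

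## 3. Proof of the theorem

We may assume that $\delta_k\le1/4$ and $R_k\ge12$.

### Step 1. Compactness

Let $z\in B_{R_k/2}$ with $u_k(z)>0$. Let $q$ be a zero of $u_k$ nearest to $z$, and put $d=|q-z|\le|z|$. Then $q\in F(u_k)$, and $u_k$ is positive and harmonic in $B_d(z)$. For $t<1$ close to $1$, Harnack's inequality and (A) give
$$
\frac{1-t}{1+t}\,u_k(z)\le u_k\big(z+t(q-z)\big)\le\frac54(1-t)d .
$$
Hence $u_k(z)\le 5d/2$. The gradient estimate for positive harmonic functions now gives
$$
|\nabla u_k(z)|\le 2u_k(z)/d\le5 .
$$

Thus $u_k$ is $5$-Lipschitz on $B_{R_k/2}$, and $u_k(0)=0$. Pass to a subsequence converging locally uniformly to a function $u\ge0$ on $\mathbb C$. It remains to identify $u$. Passing to further subsequences does not change $u$, so we do so freely.

### Step 2. Boundedly many arcs come near the origin

We replace the free boundary by a nearby level curve. The set $\{z:|z|\le R_k/2,\ u_k(z)>0\}\setminus V_k$ is compact, so $u_k$ has a positive lower bound on it. Choose $\varepsilon_k\in(0,1/k)$ smaller than this bound and smaller than $\sup_{B_1}u_k$.

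Then the level set $\{u_k=\varepsilon_k\}\cap B_{R_k/2}$ meets $B_1$ and lies in $V_k$. By (A), it is an analytic one-dimensional manifold. By Sard's theorem, it is transverse to $\partial B_{r_k}$ for some $r_k\in(R_k/4,R_k/2)$. Put
$$
\Gamma_k=\{u_k=\varepsilon_k\}\cap\overline{B_{r_k}},\qquad
G_k=\{u_k>\varepsilon_k\}\cap B_{r_k}.
$$

The set $\Gamma_k$ contains no Jordan curve. Indeed, such a curve could enclose no point of $F(u_k)$, since the component of $F(u_k)$ through that point would be compact, contrary to (B). So $u_k$ would be positive and harmonic inside the curve, and hence constant there. This contradicts $\nabla u_k\ne0$ on $\Gamma_k$.

Therefore $\Gamma_k$ consists of finitely many disjoint analytic *crosscuts*, that is, arcs with both ends on $\partial B_{r_k}$. They divide $B_{r_k}$ into Jordan domains, and the components of $G_k$ are among these domains. The divergence theorem in $G_k$ gives
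$$
\frac34\operatorname{length}(\Gamma_k)\le\int_{\Gamma_k}|\nabla u_k|
=\int_{\partial G_k\cap\partial B_{r_k}}\partial_ru_k\le10\pi r_k .
$$
Call a crosscut *long* if it meets $B_{r_k/2}$. A long crosscut has length at least $r_k$, so **there are at most 41 long crosscuts**.

We also have $u\not\equiv0$. To see this, fix a nonnegative $\chi\in C_c^\infty(B_3)$ with $\chi=1$ on $B_2$. Some crosscut meets $B_1$, so $\Gamma_k\cap B_2$ has length at least $2$. By Green's formula,
$$
\int u\,\Delta\chi=\lim_{k\to\infty}\int_{G_k}(u_k-\varepsilon_k)\Delta\chi
=\lim_{k\to\infty}\int_{\Gamma_k}\chi\,|\nabla u_k|\ge\frac32 .
$$

### Step 3. The Riemann maps

Fix a component $\Omega$ of $\{u>0\}$ and a point $p\in\Omega$. For large $k$, let $D_k$ be the component of $G_k$ containing $p$. Let $\phi_k:\mathbb D\to D_k$ be a Riemann map with $\phi_k(0)=p$, extended to the closures.

Put $d_k=\operatorname{dist}(p,\partial D_k)$. For large $k$, the domain $D_k$ contains a fixed disk about $p$ and omits $0$. So $c\le d_k\le|p|$, and (2) gives
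$$
\big|\log|\phi_k'|\big|\le C\ell\quad\text{in }\mathbb D. \tag{3}
$$
By the theorems of Montel and Hurwitz, a subsequence of $(\phi_k)$ converges locally uniformly to a univalent map $\phi$ with $\phi(0)=p$.

Remove from $\mathbb T$ the open arcs that correspond under $\phi_k$ to long crosscuts in $\partial D_k$. Call the remaining set $J_k$. It is a union of at most $41$ closed arcs, and $|\phi_k|\ge r_k/2$ on it.

We have $|\phi_k-p|\ge d_k$ on all of $\mathbb T$. The mean value property of the harmonic function $\log|(\phi_k(\zeta)-p)/\zeta|$ therefore gives, for large $k$,
$$
\operatorname{length}(J_k)\,\log\frac{r_k/2-|p|}{|p|}
\le\int_{\mathbb T}\log\frac{|\phi_k-p|}{d_k}
=2\pi\log\frac{|\phi_k'(0)|}{d_k}\le2\pi\log4 .
$$
So $\operatorname{length}(J_k)\to0$. Along a subsequence, the number of arcs of $J_k$ is constant and each arc converges to a point. Let $E\subset\mathbb T$ be the finite set of these points.

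The function $h_k=u_k\circ\phi_k-\varepsilon_k$ is positive and harmonic in $\mathbb D$, continuous on $\overline{\mathbb D}$, and zero on $\mathbb T\setminus J_k$. By Poisson's formula, $h_k=\operatorname{Re}f_k$ in $\mathbb D$, where
$$
f_k(\zeta)=\int_{J_k}\frac{\eta+\zeta}{\eta-\zeta}\,d\mu_k(\eta),\qquad
d\mu_k=h_k(\eta)\frac{|d\eta|}{2\pi}.
$$
The function $f_k$ is holomorphic on $\mathbb C\setminus J_k$.

The total mass of $\mu_k$ is $h_k(0)$, which tends to $u(p)>0$. Along a subsequence, the mass of each arc of $J_k$ converges. Since the arcs shrink to points of $E$, the functions $f_k$ converge locally uniformly on $\mathbb C\setminus E$ to
$$
f(\zeta)=\sum_{j=1}^n m_j\frac{\eta_j+\zeta}{\eta_j-\zeta},
\qquad\text{and}\qquad u\circ\phi=\operatorname{Re}f\ \text{ in }\mathbb D. \tag{4}
$$
Here $n\ge1$, each $m_j>0$, and $\eta_1,\dots,\eta_n$ are distinct points of $E$. They need not exhaust $E$.

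### Step 4. The derivative of $\phi$ is rational

The rational function $f'$ has a double pole at each $\eta_j$ and no other poles. It has no zeros on $\mathbb T$, because
$$
\zeta f'(\zeta)=\sum_{j}\frac{2m_j\eta_j\zeta}{(\eta_j-\zeta)^2}
=-\sum_{j}\frac{2m_j}{|\eta_j-\zeta|^2}<0
\qquad\text{for }\zeta\in\mathbb T\setminus\{\eta_1,\dots,\eta_n\}.
$$

Let $\beta$ be a finite Blaschke product with the same zeros in $\mathbb D$ as $f'$, counted with multiplicity. If there are none, $\beta$ is a unimodular constant. Put $Q=f'/\beta$. Then $|Q|=|f'|$ on $\mathbb T\setminus E$. The function $Q\prod_j(\zeta-\eta_j)^2$ has neither zeros nor poles in $\overline{\mathbb D}$, so $\big|\log|Q|\big|\le C\ell$ in $\mathbb D$.

We apply the Lemma to the harmonic functions
$$
w_k=\log|\phi_k'/Q| .
$$
They converge locally uniformly to $\log|\phi'/Q|$, and $|w_k|\le C\ell$ by (3).

Let $K\subset\mathbb T\setminus E$ be compact. For large $k$, the set $K$ misses $J_k$. Then $\phi_k$ extends conformally across $K$ and maps $K$ into $\Gamma_k$. The chain rule gives
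$$
|f_k'|=|\nabla h_k|=\big(|\nabla u_k|\circ\phi_k\big)\,|\phi_k'|\quad\text{on }K.
$$
Uniformly on $K$, we have $|f_k'|\to|f'|=|Q|>0$, and $|\nabla u_k|\circ\phi_k\to1$ by (A). Hence $w_k\to0$ uniformly on $K$.

The Lemma gives $|\phi'/Q|\equiv1$, so $\phi'/Q$ is constant. After multiplying $\beta$ by a unimodular constant, we have
$$
\phi'=f'/\beta . \tag{5}
$$

### Step 5. Each pole takes up half of the plane

By (5), $\phi$ extends continuously to $\overline{\mathbb D}\setminus\{\eta_1,\dots,\eta_n\}$. There are also constants $c_j\ne0$ such that, as $\zeta\to\eta_j$ in $\mathbb D$,
$$
\phi'(\zeta)=\frac{c_j+o(1)}{(\eta_j-\zeta)^2},\qquad
\phi(\zeta)=\frac{c_j+o(1)}{\eta_j-\zeta}. \tag{6}
$$
So every boundary point of $\phi(\mathbb D)$ in $\mathbb C$ has the form $\phi(\zeta)$ with $\zeta\in\mathbb T\setminus\{\eta_1,\dots,\eta_n\}$. By (4), $u$ vanishes at these points and is positive on $\phi(\mathbb D)$. Therefore $\phi(\mathbb D)=\Omega$.

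We now compute the area of $\Omega\cap B_R$ as $R\to\infty$. By (6), the set $\{|\phi|\ge R\}$ consists of one piece near each $\eta_j$. This piece lies between two sets of the form $\mathbb D\cap B_t(\eta_j)$, both with $t\sim|c_j|/R$. The arc $\mathbb D\cap\partial B_t(\eta_j)$ has length $(\pi+o(1))t$ as $t\to0$. Since $\phi$ is injective,
$$
\operatorname{area}(\Omega\cap B_R)=\int_{\{|\phi|<R\}}|\phi'|^2
\sim\sum_{j=1}^n\int_{|c_j|/R}^1\frac{|c_j|^2}{t^4}\,\pi t\,dt
\sim n\,\frac{\pi R^2}{2}.
$$

This holds for every component $\Omega$ of $\{u>0\}$, with its own integer $n=n(\Omega)\ge1$. The components are disjoint, and there is at least one by Step 2. Hence
$$
1\le\sum_\Omega n(\Omega)\le2. \tag{7}
$$

### Step 6. Identification of the limit

**The case $n=1$.** Here $f$ is a Möbius map of $\mathbb D$ onto the right half-plane. So $f'$ has no zeros and $\beta$ is constant. By (5), $\phi=z_0+\lambda f$ for some $z_0\in\mathbb C$ and $|\lambda|=1$. Thus $\Omega$ is a half-plane, and (4) says that $u=\operatorname{dist}(\cdot,\partial\Omega)$ in $\Omega$.

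**The case $n=2$.** Take a Möbius map $M$ of the right half-plane onto $\mathbb D$ with $M(\infty)=\eta_1$ and $M(0)=\eta_2$. Composed with $M$, the two terms of $f$ become automorphisms of the right half-plane, with poles at $\infty$ and $0$ respectively. Hence
$$
f(M(\tau))=\alpha_1\tau+\alpha_2/\tau+i\gamma,\qquad \alpha_1,\alpha_2>0,\quad\gamma\in\mathbb R .
$$
After dilating $\tau$, we may assume that $\alpha_1=\alpha_2=a/2$ for some $a>0$. The map $\sigma(s)=M(e^s)$ sends $S$ conformally onto $\mathbb D$, and
$$
f(\sigma(s))=a\cosh s+i\gamma .
$$

The derivative $a\sinh s$ has exactly one zero in $S$, a simple zero at $s=0$. So $\beta$ has degree one, and $\beta\circ\sigma$ is a conformal map of $S$ onto $\mathbb D$ that vanishes at $0$. The function $\tanh(s/2)$ is another such map, so the two differ by a unimodular factor. By (5), for some $\lambda$ with $|\lambda|=1$,
$$
(\phi\circ\sigma)'(s)=i\lambda\,\frac{a\sinh s}{\tanh(s/2)}=i\lambda a\,(1+\cosh s).
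$$
Integrating and using (4), we obtain
$$
\phi(\sigma(s))=z_0+\lambda\,ia(s+\sinh s),\qquad
u\big(\phi(\sigma(s))\big)=a\operatorname{Re}\cosh s .
$$
By (1), this says that $\Omega=z_0+\lambda\Omega_a$ and that $u(z_0+\lambda z)=H_a(z)$ for $z\in\Omega_a$.

By (7), there are only three possibilities for $\{u>0\}$.

1. It has one component, with $n=1$. Then $u$ is a rigid motion of $P$.
2. It has two components, each with $n=1$. They are disjoint half-planes, so their boundary lines are parallel, at some distance $b\ge0$. Then $u$ is a rigid motion of $W_b$.
3. It has one component, with $n=2$. Then $u$ is a rigid motion of $H_a$.

This proves the theorem. ∎

## 4. Remarks

**Collapsing necks.** As $a\to0$, the hairpin $H_a$ tends to the wedge $W_0=|x_2|$. Much of the work in [JK1] goes into controlling such degenerations. Here they need no separate treatment. Seen from a point $p$ in the upper half-plane, everything beyond the neck shrinks to a point of $E$ that carries no mass in (4), and the Lemma shows that this point has no effect on $\phi$. Likewise, (5) excludes the wedges $\theta|x_2|$ with $0<\theta<1$ without further argument.

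**Entire solutions.** Hypothesis (B) was used only to show that a Jordan curve in $\{u_k>0\}$ encloses no free boundary point. It may therefore be replaced by the assumption that the components of $\{u_k>0\}$ are simply connected. Taking $u_k=u|_{B_k}$ then classifies the entire classical solutions $u$ with $0\in F(u)$ and simply connected positive components. This case of the results of [KLT] and [T] is an input in [JK1] and a corollary here.

## References

Section and statement numbers refer to the arXiv versions where these are listed.

[AC] H. W. Alt and L. A. Caffarelli, *Existence and regularity for a minimum problem with free boundary*, J. Reine Angew. Math. 325 (1981).

[BK] J. Basulto and N. Kamburov, *One-phase free boundary solutions of finite Morse index*, J. Differential Equations (2024).

[EL] A. Eremenko and E. Lundberg, *Quasi-exceptional domains*, Pacific J. Math. 276 (2015); arXiv:1405.7754.

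[HHP] L. Hauswirth, F. Hélein and F. Pacard, *On an overdetermined elliptic problem*, Pacific J. Math. 250 (2011); arXiv:1001.1060.

[JK1] D. Jerison and N. Kamburov, *Structure of one-phase free boundaries in the plane*, Int. Math. Res. Not. (2016); arXiv:1412.4106.

[JK2] D. Jerison and N. Kamburov, *Free boundaries subject to topological constraints*, Discrete Contin. Dyn. Syst. 39 (2019); arXiv:1902.00158.

[KLT] D. Khavinson, E. Lundberg and R. Teodorescu, *An overdetermined problem in potential theory*, Pacific J. Math. 265 (2013); arXiv:1205.5165.

[KW] D. Kriventsov and G. S. Weiss, *Rectifiability, finite Hausdorff measure, and compactness for non-minimizing Bernoulli free boundaries*, Comm. Pure Appl. Math. 78 (2025).

[P] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[T] M. Traizet, *Classification of the solutions to an overdetermined elliptic problem in the plane*, Geom. Funct. Anal. 24 (2014); arXiv:1301.6927.

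[W] G. S. Weiss, *Partial regularity for weak solutions of an elliptic free boundary problem*, Comm. Partial Differential Equations 23 (1998).
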